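\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\T}{\mathbf{P}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Dist}{\mathit{Dist}}
\newcommand{\last}{\mathit{last}}
\newcommand{\src}{\mathit{src}}
\newcommand{\tgt}{\mathit{tgt}}
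\newcommand{\prt}{\mathit{prt}}
\newcommand{\cmp}{\mathit{cmp}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\ext}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Sound and Complete Assume-Guarantee Reasoning\\ for Probabilistic Automata with Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mertens, Quatmann and Katoen proved that the asymmetric assume-guarantee (AG) rule is sound for parametric probabilistic automata, and for convex robust probabilistic automata with safety objectives. We extend this result in two directions.

First, we prove soundness for arbitrary uncertainty sets, all measurable objectives and fairness constraints, provided that the second premise is checked on the convex hull. The random choices of the components may be correlated in any way that preserves their marginals, and no larger composition is sound.

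Second, we make the rule complete. The components announce their moves by auxiliary labels, and assumptions may contain expected rewards of both signs. Every valid multi-objective query over $\omega$-regular properties and expected total rewards is then provable, with or without fairness, for robust and for parametric automata.

We also determine the loss caused by keeping the original assumption language. For polytopic automata that violate a safety property with probability at most $v$, safety assumptions over the auxiliary labels prove every bound above $\sqrt{2v}$. This is optimal, including the constant.
\end{abstract}

\noindent\textbf{Keywords:} probabilistic automata, assume-guarantee reasoning, completeness, robust MDPs.

\section{Introduction}

\paragraph{Probabilistic automata with uncertainty.}
Segala's probabilistic automata (PAs)~\cite{Seg95} describe concurrent systems that make both random and nondeterministic choices. Mertens, Quatmann and Katoen~\cite{MQK25,MQK26} study two variants in which the probabilities are not known exactly. In a \emph{parametric} PA (pPA), they are polynomials in some parameters. In a \emph{robust} PA (rPA), each transition carries a set of distributions, and an adversary called nature picks one of them whenever the transition is taken.

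\paragraph{Assume-guarantee reasoning.}
The asymmetric AG rule
\[
\frac{\U_1\models\A\qquad \U_2\ext{\Sigma_\A}\models\A\to\G}{\U_1\parallel\U_2\models\G}
\]
derives a guarantee $\G$ for a composed system from two statements about its components. Kwiatkowska et al.~\cite{KNPQ10,KNPQ13} established it for PAs. In~\cite{MQK26} it is proved for pPAs, and for rPAs with convex uncertainty sets and safety objectives. Fairness and other quantitative objectives for rPAs are left open there. Counterexamples are given for non-convex sets and for the interval relaxation of parallel composition.

All these theorems concern soundness. The rule is known to be incomplete~\cite{FKP11,KPC12}, and it can fail to give any information.

\begin{exa}[Two dice]\label{ex:dice}
Let $\mathcal N$ be the PA that performs $\mathsf a$ and moves to one of $n$ states, chosen uniformly. From the $j$-th state it performs $\mathsf b_j$ and then repeats $\fail$. In $\mathcal N\parallel\mathcal N$ the two copies must roll the same number in order to fail, which happens with probability at most $1/n$. However, the premises $\mathcal N\models\A$ and $\mathcal N\models\A\to\G$ together imply $\mathcal N\models\G$. Since $\mathcal N$ alone can fail surely, no assumption proves any bound below~$1$.
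\end{exa}

\paragraph{Motivation.}
One would like a rule that is sound for all uncertain PAs and proves every valid guarantee. Example~\ref{ex:dice} rules this out for assumptions over the original labels. The second premise lets the environment correlate the dice, and an assumption cannot forbid this unless it can refer to both outcomes. For ordinary concurrent programs, the classical remedy is to add auxiliary variables~\cite{OG76}. We determine what this remedy achieves in the probabilistic setting.

\paragraph{Contributions.}
\begin{itemize}
\item We prove the asymmetric and circular rules for arbitrary rPAs, all measurable objectives and fairness (Theorem~\ref{thm:sound}). This answers the question left open in~\cite[Section~7.3]{MQK26}. The rules hold for every composition that preserves marginals, and this condition is necessary (Proposition~\ref{prop:max}).
\item We show that the asymmetric rule is \emph{complete} once the components carry auxiliary labels and assumptions may contain signed rewards (Theorem~\ref{thm:complete}). This holds for arbitrary uncertainty sets, $\omega$-regular and total reward objectives, strict and non-strict bounds, and fairness. It also holds for pPAs (Corollary~\ref{cor:ppa}).
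\item We show that with auxiliary labels, the unmodified safety rule turns a true violation probability $v$ into a provable bound arbitrarily close to $\sqrt{2v}$. No assumption in the language of~\cite{MQK26} does better in the worst case (Theorem~\ref{thm:sqrt}).
\end{itemize}

\paragraph{Overview.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sound} treats soundness, Section~\ref{sec:complete} completeness, and Section~\ref{sec:safety} safety assumptions. Related work and open questions follow in Sections~\ref{sec:related} and~\ref{sec:concl}. The two longer proofs are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Robust and parametric probabilistic automata}

\begin{defi}
An \emph{rPA} $\U$ over a finite alphabet $\Sigma$ has a finite state set $S$, an initial state, and finitely many actions. Each action $\alpha$ enabled at a state $s$ has a label in $\Sigma$ and a non-empty \emph{uncertainty set} $\T(s,\alpha)\subseteq\Dist(S)$.
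\end{defi}

We write $\conv(\U)$ for the rPA in which each uncertainty set is replaced by its convex hull. The rPA $\U$ is \emph{convex} if $\U=\conv(\U)$. It is \emph{polytopic} if each uncertainty set is the convex hull of finitely many points, and a \emph{PA} if each is a singleton. A \emph{pPA} has polynomials in place of probabilities. Every well-defined valuation of the parameters turns it into a PA, and a statement holds on a \emph{region} of valuations if it holds for each of them.

A \emph{run} is a finite or infinite path $s_0\alpha_0s_1\alpha_1\cdots$ from the initial state. Its \emph{trace} is its sequence of labels. After a finite path $\pi$, a \emph{strategy} randomly selects an enabled action $\alpha$ or stops. A \emph{nature} then selects a distribution in $\T(\last(\pi),\alpha)$. Both may depend on all of $\pi$. The resulting probability measure on runs is called a \emph{behaviour}.

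We write $\Pr(\pi)$ for the probability that $\pi$ is a prefix of the run, and similarly for $\pi\alpha$ and for finite traces. A measure on runs is a behaviour if and only if
\begin{equation}\label{eq:beh}
\bigl(s\mapsto \Pr(\pi\alpha s)/\Pr(\pi\alpha)\bigr)\in\T(\last(\pi),\alpha)\qquad\text{whenever }\Pr(\pi\alpha)>0 .
\end{equation}
Indeed, these quotients define a nature, and the quotients $\Pr(\pi\alpha)/\Pr(\pi)$ define a strategy.

The \emph{alphabet extension} $\U\ext{\Delta}$ adds a self-loop at every state for each label in $\Delta\setminus\Sigma$. From now on $\U_1,\U_2$ are rPAs over $\Sigma_1,\Sigma_2$, we put $\Sigma=\Sigma_1\cup\Sigma_2$, and $\T_i$ refers to $\U_i\ext\Sigma$. The \emph{parallel composition} $\U_1\parallel\U_2$ has state set $S_1\times S_2$. Its actions at $(s_1,s_2)$ are the pairs $(\alpha_1,\alpha_2)$ of equally labelled actions of $\U_1\ext\Sigma$ and $\U_2\ext\Sigma$, with uncertainty set $\{\mu_1\times\mu_2\mid\mu_i\in\T_i(s_i,\alpha_i)\}$. The convex composition of~\cite{MQK26} is $\conv(\U_1\parallel\U_2)$.

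\subsection{Objectives}

Let $\Delta^\infty$ be the set of finite and infinite words over $\Delta$. A \emph{property} over $\Delta$ is a set of probability measures on $\Delta^\infty$. A behaviour satisfies it if the law of its trace, restricted to the letters in $\Delta$, belongs to the set.

An \emph{objective} $\mathbb E_{\sim r}(f)$ requires that the expectation of a measurable function $f\colon\Delta^\infty\to[0,\infty]$ is $\sim r$, where $r\in\mathbb R$ and ${\sim}\in\{<,\le,\ge,>\}$. Indicator functions give the \emph{probabilistic objectives} $\mathbb P_{\sim p}(\Lang)$. Summing a non-negative reward per label gives the \emph{reward objectives}. A \emph{multi-objective query} (mo-query) is a finite conjunction of objectives.

A mo-query is \emph{standard} if it consists of reward objectives and of probabilistic objectives for $\omega$-regular languages, which may include a regular set of finite words. A \emph{safety language} consists of the words that have no prefix in some regular set. A \emph{safety query} is a finite conjunction of objectives $\mathbb P_{\ge p}(\Lang)$ for safety languages $\Lang$.

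Let $\C$ be a family of label sets. A behaviour is \emph{$\C$-fair} if almost surely, for each $C\in\C$, labels from $C$ occur infinitely often. We write $\U\models^{\C}\G$ if all $\C$-fair behaviours satisfy $\G$. We write $\U\models^\C\A\to\G$ if all those that satisfy $\A$ also satisfy $\G$. The empty family admits all behaviours and is denoted $\prt$ (partial). The family containing just the whole alphabet admits the \emph{complete} behaviours, which never stop, and is denoted $\cmp$.

\section{AG Reasoning for General Robust PAs}\label{sec:sound}

\subsection{Projections}

\begin{defi}
A \emph{composite} of $\U_1$ and $\U_2$ is an rPA $\W$ that differs from $\U_1\parallel\U_2$ only in its uncertainty sets. It is \emph{marginal-preserving} if, for $i=1,2$, every distribution allowed at $((s_1,s_2),(\alpha_1,\alpha_2))$ has its $i$-th marginal in $\conv\T_i(s_i,\alpha_i)$.
\end{defi}

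Both $\U_1\parallel\U_2$ and its convex hull are marginal-preserving. The largest marginal-preserving composite allows all couplings of the component distributions, so it does not assume independence.

For $\Delta\subseteq\Sigma$, we project a run of $\W$ to $\U_i\ext\Delta$ by deleting the steps with labels outside $\Sigma_i\cup\Delta$ and keeping the $i$-th coordinates.

\begin{lem}\label{lem:proj}
If $\Pr$ is a behaviour of a marginal-preserving composite, then the law $\Pr_i$ of the projected run is a behaviour of $\conv(\U_i)\ext\Delta$.
\end{lem}

\begin{proof}
Fix $\pi_i,\alpha_i$ with $\Pr_i(\pi_i\alpha_i)>0$. Let $I$ be the set of pairs $(\pi,\alpha)$ with $\Pr(\pi\alpha)>0$ such that $\pi$ projects to $\pi_i$ and $\alpha$ has $i$-th coordinate $\alpha_i$. The corresponding prefix events are disjoint, because each of them specifies the run up to its $(|\pi_i|+1)$-th retained step. Hence
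\[
\textstyle\Pr_i(\pi_i\alpha_i s)=\sum_{(\pi,\alpha)\in I}\Pr(\pi\alpha)\,\mu_{\pi,\alpha}(s),\qquad
\Pr_i(\pi_i\alpha_i)=\sum_{(\pi,\alpha)\in I}\Pr(\pi\alpha),
\]
where $\mu_{\pi,\alpha}$ is the $i$-th marginal of nature's choice. Deleted steps almost surely leave component $i$ unchanged, so $\mu_{\pi,\alpha}\in\conv\T_i(\last(\pi_i),\alpha_i)$. A convex subset of a finite-dimensional space is closed under countable convex combinations. Thus $\Pr_i$ satisfies~\eqref{eq:beh}.
\end{proof}

\begin{lem}\label{lem:conv}
For every rPA $\U$ and mo-query $\A$, we have $\U\models^\C\A$ iff $\conv(\U)\models^\C\A$.
\end{lem}

\begin{proof}
Only the direction from left to right needs proof. Take a $\C$-fair behaviour $\Pr$ of $\conv(\U)$, given by a strategy $\sigma$ and a nature $\nu$. Independently for each pair $(\pi,\alpha)$, draw an element of $\T(\last(\pi),\alpha)$ from a finitely supported law with mean $\nu(\pi,\alpha)$. This defines a random nature $\nu'$ of $\U$. A path meets each pair at most once, so $\Pr$ is the average of the behaviours induced by $(\sigma,\nu')$.

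Since $\Pr$ is fair, almost all of these behaviours are fair, and they therefore satisfy each objective $\mathbb E_{\sim r}(f)$ in $\A$. Averaging preserves strict and non-strict bounds.
\end{proof}

\subsection{Assume-guarantee rules}

In the following rules, each fairness family consists of subsets of the alphabet of the automaton in its premise.

\begin{thm}[Asymmetric and Circular Rule]\label{thm:sound}
Let $\W$ be a marginal-preserving composite of arbitrary rPAs $\U_1$ and $\U_2$. For a mo-query $\A$ over $\Sigma_\A\subseteq\Sigma_1$ and a property $\G$ over $\Sigma_2\cup\Sigma_\A$, the rule
\[
\frac{\U_1\models^{\C_1}\A\qquad \conv(\U_2)\ext{\Sigma_\A}\models^{\C_2}\A\to\G}{\W\models^{\C_1\cup\C_2}\G}
\]
is sound. If $\U_1$ is convex, then $\A$ may be any property. Likewise, for a mo-query $\A_1$ over $\Delta_1\subseteq\Sigma_2$ and properties $\A_2$ over $\Delta_2\subseteq\Sigma_1\cup\Delta_1$ and $\G$ over $\Sigma_2\cup\Delta_2$, the following rule is sound:
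\[
\frac{\U_2\models^{\C_0}\A_1\qquad \conv(\U_1)\ext{\Delta_1}\models^{\C_1}\A_1\to\A_2\qquad \conv(\U_2)\ext{\Delta_2}\models^{\C_2}\A_2\to\G}{\W\models^{\C_0\cup\C_1\cup\C_2}\G}.
\]
\end{thm}

\begin{proof}
Let $\Pr$ be a fair behaviour of $\W$. The trace of a projected run is the restriction of the original trace. So $\Pr$ and its projection satisfy the same properties and fairness constraints over the retained labels.

By Lemma~\ref{lem:proj}, the projection to the first component is a $\C_1$-fair behaviour of $\conv(\U_1)$. It satisfies $\A$ by the first premise and Lemma~\ref{lem:conv}, which is not needed if $\U_1$ is convex. Hence $\Pr$ satisfies $\A$, and so does its $\C_2$-fair projection to $\conv(\U_2)\ext{\Sigma_\A}$. By the second premise this projection satisfies $\G$, and therefore so does $\Pr$.

For the circular rule, the same argument gives $\A_1$, then $\A_2$, and then $\G$ for $\Pr$.
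\end{proof}

\begin{rem}
The rules of~\cite[Section~7.3]{MQK26} are the case of convex components, safety queries and $\W=\conv(\U_1\parallel\U_2)$. There the unconditional premise is stated for complete strategies. For safety queries and deadlock-free automata this is equivalent to $\prt$, because continuing a stopped run cannot undo a violation. The asymmetric and circular rules for pPAs follow by applying Theorem~\ref{thm:sound} to each valuation.
\end{rem}

\subsection{Limitations}

The convex hull in the second premise cannot be omitted, by the example in~\cite[Section~7.2.2]{MQK26}. The condition on the composite cannot be weakened either.

\begin{prop}\label{prop:max}
Let $D_i\subseteq\Dist(X_i)$ be non-empty and compact, with $X_i$ finite, for $i=1,2$. Suppose that for some $j$, the $j$-th marginal of $\mu\in\Dist(X_1\times X_2)$ is not in $\conv D_j$. Then there are rPAs that synchronise on a transition with uncertainty sets $D_1,D_2$, and standard queries $\A,\G$, with the following property. Both premises of the asymmetric rule hold, but $\G$ fails in every composite that allows $\mu$ at this transition.
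\end{prop}

\begin{proof}
By separation, there is $r\colon X_j\to\mathbb R_{\ge0}$ whose expectation under the $j$-th marginal of $\mu$ exceeds its maximal expectation $c$ over $D_j$. Let each $\U_i$ start with a shared transition into $X_i$ with uncertainty set $D_i$. From $x\in X_j$, the component $\U_j$ can perform one private label $\mathsf b_x$, with reward $r(x)$. There are no other transitions.

Let $\G$ say that the expected reward is at most $c$. Take $\A=\G$ if $j=1$, and the empty query if $j=2$. Both premises hold for $\prt$. Choosing $\mu$ and then performing $\mathsf b_x$ violates $\G$.
\end{proof}

Theorem~\ref{thm:sound} also repairs the interval relaxation, which is unsound by~\cite[Section~7.4]{MQK26}. It suffices to require in addition that the marginals respect the component intervals. This takes at most $2(|S_1|+|S_2|)$ linear inequalities per transition and excludes no product distribution.

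\section{Completeness with Auxiliary Labels}\label{sec:complete}

\subsection{Instrumented components}

We split each step of the composed system into a \emph{round} of three labels: the chosen transitions, the outcome in $\U_1$, and the outcome in $\U_2$.

First we make stopping explicit. Let $\widehat\U_i$ be $\U_i\ext\Sigma$ with a new state $\bot_i$ and a new label $\tau$ that leads surely from every state to $\bot_i$. Its state set is $\widehat S_i$. For every uncertainty set, fix a subset of \emph{generators} with the same convex hull, finite if the set is a polytope. A \emph{move} is a tuple
\[
m=(a,\ s_1,\alpha_1,\mu_1,\ s_2,\alpha_2,\mu_2),
\]
where $\alpha_i$ is an $a$-labelled action of $\widehat\U_i$ at $s_i$ and $\mu_i$ is a generator of its uncertainty set. Let $\Gamma$ be the disjoint union of the set of moves, $\widehat S_1$ and $\widehat S_2$.

\begin{defi}[Instrumentation]
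The PAs $\U_1^\sharp$ and $\U_2^\sharp$ over $\Gamma$ have the initial states of $\U_1$ and $\U_2$ and the following transitions.
\begin{itemize}
\item In state $s\in\widehat S_1$, the PA $\U_1^\sharp$ can perform any move with $s_1=s$, and in doing so draws $y$ according to $\mu_1$. It then performs $y$, followed by an arbitrary label in $\widehat S_2$, and arrives in state $y$.
\item In state $s\in\widehat S_2$, the PA $\U_2^\sharp$ can perform any move with $s_2=s$. It then performs an arbitrary label in $\widehat S_1$, and in doing so draws $z$ according to $\mu_2$. It then performs $z$ and arrives in state $z$.
\end{itemize}
\end{defi}

Traces are thus sequences of rounds $m\,y\,z$. Each component draws its own outcome and places no restriction on the other's. If $w$ is a finite trace after which component $i$ is due to announce its outcome, then every behaviour of $\U_i^\sharp$ satisfies
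\begin{equation}\label{eq:coin}
\Pr(ws)\le\Pr(w)\,\mu_i(s),\qquad\text{with equality if the behaviour is complete.}
\end{equation}
Here $\mu_i$ is taken from the current move.

\begin{rem}
For polytopic rPAs, $\Gamma$ and $\U_i^\sharp$ are finite. Otherwise they may be infinite, and we require strategies to have countable support, as in the PA-reduction of~\cite{MQK26}. Each behaviour then lives on a countable tree of paths. Lemma~\ref{lem:proj}, and hence Theorem~\ref{thm:sound}, applies to these PAs with the same proof.
\end{rem}

Let $h$ be the map on words that replaces each move by its label $a$ and erases the outcomes and the $\tau$-moves. We write $\G^\sharp$ and $\Lang^\sharp$ for the pull-backs of $\G$ and $\Lang$ along $h$. The family $\C^\sharp$ consists of $\Gamma$ and, for each $C\in\C$, the set of moves with label in $C$.

\begin{lem}\label{lem:instr}
For every mo-query $\G$ over $\Sigma$, we have $\U_1\parallel\U_2\models^\C\G$ iff $\U_1^\sharp\parallel\U_2^\sharp\models^{\C^\sharp}\G^\sharp$.
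\end{lem}

\begin{proof}
In a complete behaviour of $\U_1^\sharp\parallel\U_2^\sharp$, the only choice is the move at the start of each round, and the outcomes then have law $\mu_1\times\mu_2$. Forget the generators and read $\tau$ as stopping. The conditional distributions in~\eqref{eq:beh} become countable convex combinations of products, so we obtain a behaviour of $\conv(\U_1\parallel\U_2)$.

Conversely, every distribution allowed in $\conv(\U_1\parallel\U_2)$ is a finite convex combination of products of generators. It can therefore be realised by randomising over moves. The two systems thus have the same trace laws up to $h$, and Lemma~\ref{lem:conv} finishes the proof.
\end{proof}

\subsection{A complete assumption}

A \emph{monitor} $\D$ is a deterministic finite automaton over $\Sigma\cup\{\tau\}$ that reads the labels of the moves. Let $q_t$ be its state before round $t$.

\begin{defi}
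Let $\rho$ be a bounded real function of a monitor state and a round. A complete behaviour satisfies the \emph{balance objective} for $\rho$ if
\[
\lim_{n\to\infty}\Ex\Bigl[\sum_{t<n}\rho(q_t,m_ty_tz_t)\Bigr]=0 .
\]
\end{defi}

This is an expected total reward objective in which rewards may be negative and may depend on a finite memory. It is the only addition that we make to the kinds of objectives in~\cite{MQK26}.

Fix a standard query $\G$. Taking a product of deterministic Muller automata, choose a monitor $\D$ such that, for each language $\Lang$ in $\G$, the monitor states visited infinitely often determine membership in $\Lang^\sharp$.

Let $\J$ be the Markov decision process whose states are the triples $x=(s_1,s_2,q)$ and whose actions at $x$ are the moves starting in $s_1,s_2$. An \emph{edge} $e=(x,a,y,z)$ leads from $\src(e)=x$ to $\tgt(e)=(y,z,q')$, where $q'$ is the $a$-successor of $q$. There are finitely many states and edges. A move with label $a$ takes this edge with probability $\mu_1(y)\mu_2(z)$. Strategies of $\J$, which never stop, correspond to the complete behaviours of $\U_1^\sharp\parallel\U_2^\sharp$.

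Consider any infinite sequence of rounds $m_ty_tz_t$. Let $a_t,\mu_{1,t},\mu_{2,t}$ be the entries of $m_t$, and let $x_t$ consist of the two states in $m_t$ together with $q_t$. For an edge $e=(x,a,y,z)$, put
\begin{align*}
p_t(e)&=\one[x_t=x,\ a_t=a]\cdot\mu_{1,t}(y)\cdot\mu_{2,t}(z),\\
p'_t(e)&=\one[x_t=x,\ a_t=a]\cdot\one[y_t=y]\cdot\mu_{2,t}(z).
\end{align*}
These are the predicted probabilities of $e$ before and after $\U_1$ announces its outcome. The assumption $\A_\D$ is the conjunction of the following finitely many conditions.
\begin{enumerate}
\item[(A1)] Almost surely, the first component starts $m_0$ in its initial state and each $m_{t+1}$ in $y_t$.
\item[(A2)] For each edge $e$: almost surely, $\sum_tp'_t(e)=\infty$ iff $\sum_tp_t(e)=\infty$.
\item[(A3)] For each edge $e$: the balance objective for the reward $p'_t(e)-p_t(e)$.
\end{enumerate}
For polytopic rPAs the terms in (A2) take finitely many values, so a sum diverges iff it has infinitely many positive terms. In that case (A1) and (A2) are objectives $\mathbb P_{\ge1}(\cdot)$ for $\omega$-regular languages.

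\begin{thm}[Completeness]\label{thm:complete}
Let $\U_1,\U_2$ be arbitrary rPAs, $\G$ a standard mo-query over $\Sigma$, and $\C$ a fairness family. Then $\U_1\parallel\U_2\models^\C\G$ if and only if there is an assumption $\A$ with
\[
\U_1^\sharp\models^{\cmp}\A\qquad\text{and}\qquad \U_2^\sharp\models^{\C^\sharp}\A\to\G^\sharp .
\]
One can always take $\A=\A_\D$.
\end{thm}

The assumption $\A_\D$ does not force each outcome of $\U_1$ to have the right conditional distribution. The next lemma shows that the remaining freedom is of no use to the environment. We write $\Inf$ for the set of edges taken infinitely often.

\begin{lem}[Realisation]\label{lem:real}
Let $Q$ be a law on infinite sequences $x_0m_0e_0x_1\cdots$ that uses countably many moves. Here $x_0$ is the initial state of $\J$, the move $m_t$ is available at $x_t$, and $e_t$ is an edge from $x_t$ to $x_{t+1}$ with the label of $m_t$. Suppose that for each edge $e$,
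\begin{gather}
\lim_{n\to\infty}\Ex_Q\Bigl[\sum_{t<n}\bigl(\one[e_t=e]-p_t(e)\bigr)\Bigr]=0,\label{eq:bal}\\
Q\text{-almost surely,}\quad e\in\Inf\iff\sum_tp_t(e)=\infty.\label{eq:bc}
\end{gather}
Let $\E=\{E\mid Q(\Inf=E)>0\}$. Let $g$ or $-g$ be the indicator of a condition on $\Inf$, or the total of a non-negative reward on edges. Then for every real $b\le\Ex_Q[g]$, there is a strategy of $\J$ under which $\Inf\in\E$ almost surely and $\Ex[g]\ge b$.
\end{lem}

The proof is in Appendix~\ref{app:real}. We also use the following form of L\'evy's Borel--Cantelli lemma.
\begin{quote}
If $Z_t\in[0,1]$ is adapted to a filtration $(\mathcal F_t)$, then almost surely $\sum_tZ_t=\infty$ iff $\sum_t\Ex[Z_t\mid\mathcal F_{t-1}]=\infty$.
\end{quote}
It holds because the difference of the partial sums is a martingale with bounded increments. Such a martingale almost surely either converges or is unbounded both above and below~\cite[Theorem~4.3.1]{Dur19}.

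\begin{proof}[Proof of Theorem~\ref{thm:complete}]
If the premises hold, the conclusion follows from Theorem~\ref{thm:sound} and Lemma~\ref{lem:instr}. For the converse, assume $\U_1\parallel\U_2\models^\C\G$ and take $\A=\A_\D$.

\emph{First premise.} Every behaviour of $\U_1^\sharp$ satisfies (A1) by construction. If it is complete, then by~\eqref{eq:coin} the conditional expectation of $p'_t(e)$, given the trace up to $m_t$, is $p_t(e)$. This gives (A3), and L\'evy's lemma gives (A2).

\emph{Second premise.} Let $Q$ be a $\C^\sharp$-fair behaviour of $\U_2^\sharp$ that satisfies $\A_\D$. By (A1) and the construction of $\U_2^\sharp$, the edges $e_t=(x_t,a_t,y_t,z_t)$ almost surely form a sequence as in Lemma~\ref{lem:real}. By~\eqref{eq:coin}, the conditional probability of $e_t=e$, given the trace up to $y_t$, is $p'_t(e)$. Hence (A3) gives~\eqref{eq:bal}, while (A2) and L\'evy's lemma give~\eqref{eq:bc}.

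Suppose that $Q$ violates an objective of $\G^\sharp$. After a change of sign, this objective reads $\Ex[g]<b_0$ or $\Ex[g]\le b_0$, with $g$ as in Lemma~\ref{lem:real}. Choose a real $b\le\Ex_Q[g]$ with $b=b_0$ in the first case and $b>b_0$ in the second. The lemma yields a complete behaviour of $\U_1^\sharp\parallel\U_2^\sharp$ that violates the same objective and has $\Inf\in\E$ almost surely.

Since $Q$ is fair, every $E\in\E$ contains a label from each $C\in\C$. So this behaviour is $\C^\sharp$-fair, which contradicts Lemma~\ref{lem:instr}.
\end{proof}

\begin{cor}[Completeness for pPAs]\label{cor:ppa}
Consider two pPAs, a standard query $\G$ whose rewards may be parametric, and a region that is well-defined for all three. Partition the region into finitely many parts according to which transition probabilities vanish. On each part, $\G$ holds iff the premises of Theorem~\ref{thm:complete} hold throughout that part for a single assumption, whose rewards are polynomials in the parameters.
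\end{cor}

\begin{proof}
Omit $\mu_1,\mu_2$ from the names of the moves, since the actions determine them. The instrumented components are then finite pPAs, and $p_t(e)$ and $p'_t(e)$ are polynomials in the parameters. The language in (A1) does not depend on the valuation. Those in (A2) depend only on which probabilities vanish. Now apply Theorem~\ref{thm:complete} to each valuation.
\end{proof}

In particular, a graph-preserving region does not have to be split.

\section{The Power of Safety Assumptions}\label{sec:safety}

We now keep the auxiliary labels but return to the assumption language of~\cite{KNPQ13,MQK26}. For a safety language $\Lang$, let $v$ be the supremum, over all behaviours of $\U_1\parallel\U_2$, of the probability that $\Lang$ is violated.

\begin{thm}[Square-Root Bound]\label{thm:sqrt}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\U_1,\U_2$ be polytopic and $\sqrt{2v}<\beta\le1$. Then there is a safety query $\A$ with
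\[
\U_1^\sharp\models^{\prt}\A\qquad\text{and}\qquad\U_2^\sharp\models^{\prt}\A\to\mathbb P_{\ge1-\beta}(\Lang^\sharp).
\]
\item[(b)] Let $0<\beta\le1$ and $v_0>\beta^2/2$. There are PAs $\U_1,\U_2$ and a safety language with $v<v_0$ for which the following holds. If $\A$ is any conjunction of probabilistic objectives and reward objectives such that
\[
\U_1^\sharp\models^{\cmp}\A\qquad\text{and}\qquad\U_2^\sharp\models^{\cmp}\A\to\mathbb P_{\ge1-\beta'}(\Lang^\sharp),
\]
then $\beta'\ge\beta$.
\end{enumerate}
\end{thm}

Part (a) is proved in Appendix~\ref{app:sqrt}. The idea is to follow the maximal violation probability along a run. Its growth factors into one contribution from each component, and the assumption states that the contribution of $\U_1$ is rarely large.

\begin{proof}[Proof of (b)]
Let $n$ be large and $k=\lceil\beta n\rceil$. The PA $\U_2$ performs a private label $\mathsf{pick}$ and draws $j\in\{1,\dots,n\}$ uniformly. If $j\le k$, it can then perform $\mathsf c_j$ followed by $\fail$. It has no other transitions.

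The PA $\U_1$ has the initial state $s_0$ and one more state $s_1$. For $j\le k$, the label $\mathsf c_j$ leads from $s_0$ to $s_1$ with probability $j/n$ and back to $s_0$ otherwise. The label $\fail$ leads from $s_1$ to $s_0$. Let $\Lang$ forbid $\fail$. Then, for large $n$,
\[
v=\sum_{j\le k}\frac1n\cdot\frac jn=\frac{k(k+1)}{2n^2}<v_0 .
\]

Consider the following complete behaviour $Q$ of $\U_2^\sharp$. It plays the round for $\mathsf{pick}$. If $j\le k$, it plays $\mathsf c_j$ with $s_1$ as the outcome of $\U_1$, and then $\fail$. Finally it plays $\tau$ forever. All other outcomes of $\U_1$ are the only possible ones. Thus $Q$ is uniform on $n$ traces $w_j=w_j'w_j''$, where $w_j''$ consists of the $\tau$-rounds. It fails with probability $k/n\ge\beta$. It remains to show that $Q$ satisfies every objective that holds for all complete behaviours of $\U_1^\sharp$.

\emph{Probabilistic objectives.} For each $j$, some complete behaviour of $\U_1^\sharp$ produces $w_j$ with probability at least $j/n$. Given a language $K$, let $I=\{j\mid w_j\in K\}$. If $I$ is non-empty, then
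\[
Q(K)=|I|/n\le\max(I)/n .
\]
So in all cases some complete behaviour of $\U_1^\sharp$ gives $K$ probability at least $Q(K)$. Applying this to the complement, some complete behaviour gives $K$ probability at most $Q(K)$. Hence $Q$ satisfies every valid bound on the probability of $K$.

\emph{Reward objectives.} The PA $\U_1^\sharp$ does not check the state of the second component. It can therefore produce $w_j''$ surely, and so the reward of $w_j''$ satisfies every valid bound. Since rewards are non-negative, $w_j$ satisfies every valid lower bound.

Moreover, $\U_1^\sharp$ is back in $s_0$ after each attempt to produce $w_j'$, whether or not the attempt succeeds. It can thus produce $w_j'$ infinitely often almost surely. If an upper bound is valid, then $w_j'$ has reward zero, and $w_j$ satisfies that bound too. Averaging over $j$ proves the claim for $Q$.
\end{proof}

\section{Related Work}\label{sec:related}

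\paragraph{AG reasoning for probabilistic systems.}
The rules studied here are due to Kwiatkowska et al.~\cite{KNPQ10,KNPQ13}, whose proofs use Segala's projections~\cite{Seg95}. Lemma~\ref{lem:proj} follows the same idea, and Lemma~\ref{lem:conv} is the mixing argument behind Kuhn's theorem~\cite{Kuh53}. Komuravelli et al.~\cite{KPC12} note that incompleteness can keep assumption learning~\cite{FKP11} from terminating. They obtain a complete rule for strong simulation, in which a component can serve as its own assumption. Their specifications are automata compared by simulation, whereas ours are mo-queries. Auxiliary variables go back to Owicki and Gries~\cite{OG76}.

\paragraph{AG reasoning for models with uncertainty.}
The closest work is~\cite{MQK25,MQK26}, from which we take the models, the sink state for stopping, and the idea of turning nature's choices into actions. The completeness theorem in~\cite{MQK26} concerns the simulation-based rule for pPAs. Schnitzer et al.~\cite{SAP26} compare convex relaxations of products of uncertainty sets. Theorem~\ref{thm:sound} and Proposition~\ref{prop:max} identify the relaxations that are compatible with AG reasoning.

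\paragraph{Couplings and martingales.}
Marginal-preserving composites are an analogue of the bicausal couplings of optimal transport~\cite{BBLZ17}. For discounted costs on pairs of Markov chains, Calo et al.~\cite{CJN24} describe these couplings by linear constraints on occupation measures, with one family for each chain. Our balance objectives are undiscounted relatives of those constraints. Complete supermartingale certificates for $\omega$-regular properties of a single Markov chain are given in~\cite{AGIR26}.

Splitting a success probability multiplicatively between two parties is familiar from lower bounds for coin flipping, such as Kitaev's bound; see~\cite{HW11}. The tail estimate in Appendix~\ref{app:sqrt} is Ville's inequality for non-negative supermartingales.

\section{Conclusion}\label{sec:concl}

\paragraph{Summary.}
With the convex hull in its second premise, the asymmetric AG rule is sound for all rPAs, all measurable objectives and fairness, under every marginal-preserving composition. With auxiliary labels and balance objectives, it is also complete for standard queries. For polytopic automata and a safety property with violation probability $v>0$, the table shows the worst case of the best provable bound.

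\begin{center}
\begin{tabular}{llll}
\toprule
Labels & Assumptions & Provable bound & Reference\\
\midrule
original & arbitrary & $1$ & Example~\ref{ex:dice}\\
auxiliary & safety queries, or all queries of~\cite{MQK26} & $\min\{1,\sqrt{2v}\}$ & Theorem~\ref{thm:sqrt}\\
auxiliary & almost-sure and balance objectives & $v$ & Theorem~\ref{thm:complete}\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Future work.}
Our completeness results concern provability. The assumptions that we construct are at least as large as the composed system, and we claim no algorithmic saving. Finding small assumptions by abstracting the auxiliary labels is a natural next step. We do not know whether finitely many auxiliary labels suffice for non-polytopic uncertainty sets, or whether non-negative rewards with monitors can replace balance objectives. Premises restricted to memoryless nature remain unsound~\cite[Section~7.2.1]{MQK26}.

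\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proofs of Section~\ref{sec:complete}}\label{app:real}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Write $g=\varphi(\Inf)+\sum_tr(e_t)$, where $\varphi$ is bounded, $r$ has constant sign, and one of the two is zero. Let $E^*=\bigcup_{E\in\E}E$. Since $\Ex_Q[g]\ge b>-\infty$, the function $r$ vanishes on $E^*$ if $r\le0$. We write $p_{x,m}(e)$ for the probability in $\J$ that the move $m$ at $x$ takes the edge $e$, so that $p_t=p_{x_t,m_t}$.

\medskip\noindent\emph{Step 1: the part of $\J$ used by $Q$.}
Let $X$ be the set of states, and $M$ the set of pairs $(x,m)$, that occur with positive $Q$-probability. By~\eqref{eq:bal}, the non-decreasing sequences $\Ex_Q\sum_{t<n}\one[e_t=e]$ and $\Ex_Q\sum_{t<n}p_t(e)$ have the same limit. Hence an edge $e$ occurs with positive $Q$-probability iff $p_{x,m}(e)>0$ for some $(x,m)\in M$.

It follows that pairs in $M$ never leave $X$. Using only these pairs, every state of $X$ is reachable from $x_0$, and from every state of $X$ one can reach a state of some $E\in\E$. Call a strategy from a state in $X$ \emph{admissible} if it uses only pairs in $M$ and has $\Inf\in\E$ almost surely.

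\medskip\noindent\emph{Step 2: replaying a run.}
Fix $E\in\E$ and $\varepsilon>0$. Choose one sequence that has $\Inf=E$, satisfies the equivalence in~\eqref{eq:bc} for all edges, and uses only pairs in $M$. For each state $x$ of $E$, let $m_{x,1},m_{x,2},\dots$ be the moves that this sequence plays at $x$. For an edge $e$ with source $x$, the sum $\sum_jp_{x,m_{x,j}}(e)$ diverges iff $e\in E$. We can therefore choose $k$ with
\[
\sum_x\sum_{j>k}\sum_{e\notin E}p_{x,m_{x,j}}(e)\le\varepsilon .
\]
The \emph{$\varepsilon$-replay} of $E$ starts in any state of $E$ and plays $m_{x,k+j}$ on its $j$-th visit to $x$. It \emph{fails} when it takes an edge outside $E$.

Draw the outcomes for all $(x,j)$ independently in advance. By the union bound, the replay fails with probability at most $\varepsilon$. By the second Borel--Cantelli lemma, almost surely every $e\in E$ appears infinitely often among the outcomes drawn for its source. A replay that never fails visits some state infinitely often, and so takes all $E$-edges out of that state infinitely often. As $E$ is strongly connected, such a replay has $\Inf=E$ almost surely.

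\medskip\noindent\emph{Step 3: restarting.}
For each state of $X$, fix a simple path to a state of some $E\in\E$, together with pairs in $M$ that give its edges positive probability. The \emph{restart strategy} tries to follow this path and then runs the $\frac12$-replay of $E$. If it deviates from the path or the replay fails, it begins again from the current state.

Each attempt succeeds with probability at least some $\delta>0$ and takes at most $|X|$ edges outside $E^*$. So the restart strategy is admissible, and its expected number of steps outside $E^*$ is at most $|X|/\delta$.

\medskip\noindent\emph{Step 4: the value function.}
For $x\in X$, let $V(x)$ be the supremum of $\Ex[g]$ over admissible strategies from $x$. Step~3 shows that $V(x)>-\infty$. Moreover,
\begin{equation}\label{eq:terminal}
V_{\min}(E):=\min\{V(x)\mid x\text{ is a state of }E\}\ \ge\ \varphi(E)\qquad\text{for all }E\in\E .
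\end{equation}
To see this, run the $\varepsilon$-replay and switch to the restart strategy if it fails. Then $\Inf=E$ with probability at least $1-\varepsilon$, and the expected number of steps outside $E^*$ is at most $\varepsilon(1+|X|/\delta)$. Since $r\ge0$ on $E^*$, letting $\varepsilon\to0$ gives~\eqref{eq:terminal}.

Playing $m$ and continuing admissibly shows that, for $(x,m)\in M$,
\[
V(x)\ge\sum_ep_{x,m}(e)\bigl(r(e)+V(\tgt(e))\bigr).
\]
If $V(x_0)=\infty$, the lemma follows. Otherwise, this inequality and Step~1 show that $V$ is finite on $X$. Let $d(x,m)\ge0$ be the difference between its two sides.

\medskip\noindent\emph{Step 5: comparison with $Q$.}
Multiply~\eqref{eq:bal} by $r(e)+V(\tgt(e))-V(\src(e))$ and sum over the finitely many edges that occur under $Q$. Telescoping gives
\[
\Ex_Q\Bigl[\sum_{t<n}r(e_t)+V(x_n)+\sum_{t<n}d(x_t,m_t)\Bigr]\longrightarrow V(x_0).
\]
We have $\liminf_nV(x_n)=V_{\min}(\Inf)$. Apply monotone convergence to the two sums and Fatou's lemma to the bounded term $V(x_n)$. This yields
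\begin{equation}\label{eq:compare}
\Ex_Q[g]+\Ex_Q\bigl[V_{\min}(\Inf)-\varphi(\Inf)\bigr]+\Ex_Q\Bigl[\sum_td(x_t,m_t)\Bigr]\le V(x_0).
\end{equation}
The second and third terms are non-negative, so $b\le V(x_0)$. If $b<V(x_0)$, the lemma follows from the definition of $V$.

Suppose finally that $b=V(x_0)$. Then both of these terms vanish. Thus $d=0$ on $M$, and $V_{\min}=\varphi$ on $\E$. Under the restart strategy from $x_0$, the process $\sum_{t<n}r(e_t)+V(x_n)$ is therefore a martingale.

The sum $\sum_t|r(e_t)|$ is integrable under this strategy. For $r\le0$ this follows from Step~3, and for $r\ge0$ from $V(x_0)<\infty$. So the martingale converges almost surely and in $L^1$. Its limit is $\sum_tr(e_t)+V_{\min}(\Inf)=g$. Hence the restart strategy has $\Ex[g]=V(x_0)=b$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:safety}}\label{app:sqrt}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}(a)]
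Take as monitor a deterministic automaton for the bad prefixes of $\Lang$. Its \emph{bad} states are absorbing, and it ignores $\tau$. The process $\J$ is finite. By Lemma~\ref{lem:instr}, its maximal probability of reaching a bad state is $v$.

\medskip\noindent\emph{Step 1: a value function that changes only boundedly often.}
Call a pair $(x,m)$ \emph{internal} if it belongs to an end component of $\J$. We use two standard facts about end components~\cite{dA97}.
\begin{itemize}
\item If $x'$ is a possible successor of an internal pair $(x,m)$, then each of $x,x'$ can reach the other almost surely using only internal pairs.
\item The maximal probability $\eta_N$ of playing at least $N$ non-internal pairs tends to $0$ as $N\to\infty$. Indeed, collapsing the maximal end components leaves a finite process without end components.
\end{itemize}
Choose $N\ge1$ and $\varepsilon>0$ with $2(v+\eta_N+\varepsilon)\le\beta^2$.

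A \emph{configuration} is a pair $c=(x,k)$, where $0\le k\le N$ counts the non-internal pairs played so far. Let $V(x,k)$ be the maximal probability, from $x$, of reaching a bad state or playing $N-k$ more non-internal pairs. In particular, $V(x,N)=1$. Put $Z=V+\varepsilon>0$ and $z_0=Z(x_0,0)$, so that $2z_0\le\beta^2$. For $k<N$, no move increases $Z$ in expectation. By the first fact, an internal pair leaves $Z$ unchanged surely.

\medskip\noindent\emph{Step 2: two supermartingales.}
Call a finite word \emph{possible} for $\U_i^\sharp$ if some behaviour of $\U_i^\sharp$ gives it positive probability as a prefix. This means that it follows the format of rounds, that the states of component $i$ are consistent, and that the outcomes of component $i$ lie in the supports of its distributions. It is a regular condition.

A word of whole rounds that is possible for both components describes a path of $\J$, and hence a sequence of configurations. Let $F$ be the set of these words for which the last configuration is the first one with $V=1$. The set $F$ is prefix-free.

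We define weights $\Lambda_1,\Lambda_2$ on the prefixes of words in $F$, both starting at $1$. Consider a round $m\,y\,z$ from the configuration $c$. Write $c_{y,z}$ for the next configuration, and put
\[
\bar Z(y)=\sum_{z'}\mu_2(z')\,Z(c_{y,z'}).
\]
Reading $y$ multiplies $\Lambda_1$ by $\bar Z(y)/Z(c)$. Reading $z$ multiplies $\Lambda_2$ by $Z(c_{y,z})/\bar Z(y)$. The weights do not change otherwise. By telescoping,
\begin{equation}\label{eq:product}
\Lambda_1(w)\Lambda_2(w)=(1+\varepsilon)/z_0\ \ge\ 1/z_0\qquad\text{for all }w\in F .
\end{equation}

The factor for $\Lambda_1$ has mean at most $1$ under $\mu_1$, and the factor for $\Lambda_2$ has mean $1$ under $\mu_2$. By~\eqref{eq:coin}, every behaviour of $\U_i^\sharp$ thus satisfies
\[
\sum_\gamma\Pr(w\gamma)\Lambda_i(w\gamma)\le\Pr(w)\Lambda_i(w),
\]
where $\gamma$ ranges over the letters for which $w\gamma$ is a prefix of a word in $F$. Induction on the length gives
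\begin{equation}\label{eq:ville}
\sum_{w\in F}\Pr(w)\,\Lambda_i(w)\le1\qquad\text{for every behaviour of }\U_i^\sharp .
\end{equation}

\medskip\noindent\emph{Step 3: the assumption.}
For $u\ge0$, let $B_u=\{w\in F\mid 1/\Lambda_1(w)\le u\}$. The weight $\Lambda_1$ changes only in non-internal rounds. There are at most $N$ of these, and each contributes a factor from a finite set. So $\Lambda_1$ takes finitely many values, a finite automaton can track it, and each $B_u$ is regular.

Let $\A$ be the safety query with the following requirements.
\begin{itemize}
\item With probability $1$, no prefix is impossible for $\U_1^\sharp$.
\item For each value $u<1$ taken by $1/\Lambda_1$ on $F$: with probability at least $1-u$, no prefix lies in $B_u$.
\end{itemize}
By~\eqref{eq:ville} for $i=1$, every behaviour of $\U_1^\sharp$ has $\sum_{w\in B_u}\Pr(w)\le u$. This proves the first premise.

\medskip\noindent\emph{Step 4: the second premise.}
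Let $Q$ be a behaviour of $\U_2^\sharp$ that satisfies $\A$. Almost surely, all prefixes of its trace are possible for both components. Suppose that such a trace violates $\Lang^\sharp$, and consider the move that first drives the monitor into a bad state. Just before this move, either the counter has already reached $N$, or the current configuration has $V=1$ because the move is available. In both cases the trace has a prefix in $F$. The violation probability is therefore at most $b=\sum_{w\in F}Q(w)$.

The query $\A$ implies $\sum_{w\in B_u}Q(w)\le u$ for every real $u\ge0$. Using~\eqref{eq:product} and then~\eqref{eq:ville} for $i=2$, we obtain
\[
\frac{b^2}{2}=\int_0^b(b-u)\,du
\le\int_0^\infty\sum_{w\in F\setminus B_u}Q(w)\,du
=\sum_{w\in F}\frac{Q(w)}{\Lambda_1(w)}
\le z_0\sum_{w\in F}Q(w)\Lambda_2(w)\le z_0 .
\]
Hence $b\le\sqrt{2z_0}\le\beta$.
\end{proof}

\end{document}
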